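\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpos}{\mathbb{Q}_{>0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
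\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Witt}{Witt}

\title[The chiral $\Z_p$ QCA are not stably circuits]{A short proof that the chiral $\Z_p$ quantum cellular automata are not stably circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yang proved that, for every odd prime $p$, the chiral $\Z_p$ quantum cellular automata on $\Z^3$ are not circuits, even up to ancillas and translations. We give an elementary proof that uses one copy of the boundary algebra and no index theory. A trivialization of the boundary algebra would produce an automorphism of a finite-dimensional $C^*$-algebra that fixes the center and is not inner, contrary to the Skolem--Noether theorem. The same argument embeds the sum of the Witt groups of the fields $\F_p$, $p$ odd, in the Brauer group of the plane.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
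\tableofcontents

\section{Introduction}\label{sec:intro}

Quantum cellular automata (QCA) are the automorphisms of a quantum spin system that enlarge supports by a bounded amount. Finite-depth circuits and shifts are the obvious examples, and in dimensions one and two they account for everything \cite{GNVW,FH}. The first candidate for a different kind of QCA was the three-fermion QCA on $\Z^3$ of Haah, Fidkowski and Hastings \cite{HFH}. Analogues on qudits of odd prime dimension were found by Haah \cite{Haah-Clifford} and by Sun, Yang, Wang, Tantivasadakarn and Chen \cite{SYWTC}. For some years these examples could be separated only from Clifford circuits. Arbitrary circuits were recently ruled out by Yang \cite{Yang} for odd primes, and by Kwan, Long and Haah \cite{KLH} for the three-fermion QCA.

This paper gives a new proof of Yang's theorem. Let $\cB_{p,k}$ be the chiral $\Z_p$ invertible subalgebra on $\Z^2$ (Definition~\ref{def:B}), let $[\cB_{p,k}]$ be its class in Haah's Brauer group $\Br_2$, and let $\alpha_{p,k}$ be the QCA on $\Z^3$ that pumps it from each plane to the next.

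\begin{thmA}[Theorem~\ref{thm:main}]
For every odd prime $p$ and every $k\in\F_p^\times$ we have $[\cB_{p,k}]\ne0$ in $\Br_2$. No stabilization of $\alpha_{p,k}$ is a circuit, or a circuit composed with a translation.
\end{thmA}

The proof also shows that $\bigoplus_{p\text{ odd}}\Witt(\F_p)$ embeds in $\Br_2$ (Corollary~\ref{cor:witt}). It has three steps.

\subsubsection*{Reduction to the plane}
If $\alpha_{p,k}$ were stably a circuit up to a translation, then $\cB_{p,k}$ with some ancillas added would be a tensor product of local matrix algebras. This step is due to Haah \cite{Haah-ISA} and is also the first step of \cite{Yang}.

\subsubsection*{Strings along an edge}
Keep only the Pauli generators of $\cB_{p,k}$ in a half-plane. A product of these generators that commutes with all of them over some range of columns is, in that range, a power of a single string running along the edge. Two such strings laid end to end do not commute.

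\subsubsection*{The contradiction}
A tensor product decomposition lets us build a finite-dimensional algebra on a rectangle whose top side is such an edge and whose other sides carry no strings. Let $\sigma$ be the automorphism that counts strings passing the middle of the top side. A one-line trace identity shows that no string can end at a corner. It follows both that $\sigma$ fixes the center and that $\sigma$ is not inner, which is impossible.

\subsubsection*{Comments}
(1) Yang's proof introduces an invariant $I(\cB)$, built from the GNVW index and a truncated swap of two copies of $\cB$. It shows that $I$ is well defined and vanishes on the trivial class, and evaluates it by analyzing a Toeplitz operator. Our proof of Theorem~A needs none of these steps. Its only computation is Lemma~\ref{lem:strings}, whose part (c) plays the role of the one-dimensional cokernel found in \cite{Yang}.

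(2) The detailed form of Yang's theorem \cite[Theorem~6.16]{Yang} also makes two assertions about the swap itself: $I(\cB_{p,k})=[p]$, and the swap is neither stably nor weakly linearizable. Although Theorem~A no longer depends on them, we prove both in Section~\ref{sec:swap}, with a three-term formula in place of the Toeplitz operator.

(3) The plan of showing that triviality would force a nontrivial boson comes from \cite{HFH}; see also \cite{Haah-Clifford,Haah-ISA}. It is carried out for the three-fermion QCA in \cite{KLH}, by means of ground states, fermionization and the classification of fermionic QCA in the plane \cite{KLH-fermionic}. No states or Hamiltonians appear below.

(4) Several other known ideas guided the argument, though we use no result from the papers in question. Statistics is read off from the commutation of hopping operators in \cite{LW}. Gapped edges are related to Lagrangian subgroups in \cite{KS,Levin}, and \cite{HJJY} proves a related statement for abstract spin chains. Treating central elements together with elements that implement an automorphism is the idea behind the full center of a graded algebra \cite{Davydov}.

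\subsubsection*{Organization}
Section~\ref{sec:prelim} contains the definitions and the reduction to the plane. Section~\ref{sec:strings} describes $\cB_{p,k}$ and its strings, and Section~\ref{sec:proof} proves Theorem~A. Section~\ref{sec:swap} is the supplement on the swap, and Section~\ref{sec:discussion} interprets the proof.

\subsubsection*{Notation}
Distances are taken in the $\ell^\infty$-metric, and $S^{+r}$ is the set of sites within distance $r$ of $S$. The site $(i,j)\in\Z^2$ lies in \emph{column} $i$ and \emph{row} $j$. The normalized trace is denoted by $\tr$.

\section{QCA, invertible subalgebras and boundary algebras}\label{sec:prelim}

\subsection{Spin systems and QCA}
A \emph{spin system} is a function $q\colon\Z^d\to\Z_{\ge1}$, not necessarily bounded. The operators supported in $S\subseteq\Z^d$ form the algebraic tensor product $\cA(S,q)=\bigotimes_{a\in S}\Mat_{q(a)}(\C)$, also written $\cA(S)$. A $*$-isomorphism between subalgebras of such algebras is \emph{local}, of spread at most $r$, if it and its inverse send operators supported in any set $S$ to operators supported in $S^{+r}$.

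A \emph{QCA} is a local automorphism of $\cA(\Z^d,q)$. A \emph{circuit} is a composition of finitely many layers, each of which conjugates by unitary gates with disjoint supports of bounded diameter. A \emph{shift} is a QCA that permutes the factors in some tensor decomposition of the one-site algebras; translations are shifts. A \emph{stabilization} of a QCA $\alpha$ is $\alpha\otimes\id$, where $\id$ acts on another spin system.

\subsection{The Brauer group and boundary algebras}
The definitions and facts in this subsection are from \cite[\S\S1--3]{Haah-ISA}. Let $\cB\subseteq\cA(\Z^2)$ be a unital $*$-subalgebra with commutant $\cC$. It is \emph{invertible} if, for some $r$, each operator supported in a set $S$ is a finite sum of products $bc$ with $b\in\cB$ and $c\in\cC$ supported in $S^{+r}$. Multiplication then identifies $\cB\otimes\cC$ with $\cA(\Z^2)$. Up to local isomorphism and tensoring with algebras $\cA(\Z^2,q)$, the invertible subalgebras form an abelian group $\Br_2$ under $\otimes$, in which $[\cC]=-[\cB]$. Thus $[\cB]=0$ means that there are spin systems $q,q'$ and a local isomorphism
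\begin{equation}\label{eq:trivial}
\phi\colon\cA(\Z^2,q')\longrightarrow\cB\otimes\cA(\Z^2,q).
\end{equation}

In $\Z^3$ put $H_n=(-\infty,n]\times\Z^2$ and $S_M=[-M,M]\times\Z^2$, and regard the slab $S_M$ as a spin system on $\Z^2$. For a QCA $\alpha$ on $\Z^3$ and all large $M$, the \emph{boundary algebra} $\alpha(\cA(H_0))\cap\cA(S_M)$ is invertible, and its class $\partial\alpha\in\Br_2$ does not depend on $M$.

The \emph{pumping QCA} $\alpha_\cB$ acts on a stack of copies of $\cA(\Z^2)=\cB\otimes\cC$ indexed by $\Z$. It fixes each copy of $\cC$ and moves each copy of $\cB$ to the next sheet. Since $\alpha_\cB(\cA(H_0))=\cA(H_0)\otimes\cB$, we have $\partial\alpha_\cB=[\cB]$.

\subsection{Reduction of Theorem A}
\begin{proposition}[cf.\ \cite{Haah-ISA,Yang}]\label{prop:reduction}
Let $\alpha$ be a QCA on $\Z^3$. If $\alpha\otimes\id=\beta T$ for a circuit $\beta$ and a shift $T$, then $\partial\alpha=0$.
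\end{proposition}
\begin{proof}
Let $r$ bound the spread of $T$, and also the depth of $\beta$ times the diameter of its gates. The algebra $\cN=T(\cA(H_0))$ is a tensor product of one-site factors, and $\cA(H_{-r})\subseteq\cN\subseteq\cA(H_r)$. Take a large $M\ge4r$, and let $\beta'$ be the circuit formed by the gates of $\beta$ contained in $S_M$. The QCA $\gamma=\beta'^{-1}\beta$ has spread at most $2r$ and fixes $\cA(S_{3r})$ pointwise. So $\gamma^{\pm1}$ fixes the factors of $\cN$ in $S_{3r}$ and sends the others into $\cA(H_{-r})$. Hence $\gamma(\cN)=\cN$, that is, $\beta(\cN)=\beta'(\cN)$. As $\beta'$ preserves $\cA(S_M)$,
\[
(\alpha\otimes\id)(\cA(H_0))\cap\cA(S_M)=\beta'\big(\cN\cap\cA(S_M)\big).
\]
The left side is the boundary algebra of $\alpha$ tensored with ancillas, and $\cN\cap\cA(S_M)$ is the full algebra of a spin system on $\Z^2$. So $\beta'$ restricts to an isomorphism of the form \eqref{eq:trivial}.
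\end{proof}

\section{The chiral $\Z_p$ subalgebras and their strings}\label{sec:strings}

Fix an odd prime $p$ and $k\in\F_p^\times$. Put $\omega=e^{2\pi\sqrt{-1}/p}$ and $\theta=\omega^{-k}$.

\subsection{The subalgebras}
Place two $p$-dimensional qudits at each site of $\Z^2$. Let $R=\F_p[x^{\pm1},y^{\pm1}]$, and let $e_1,e_2$ be the standard basis of $R^2$. The vector $x^iy^je_s$ labels qudit $s$ at the site $(i,j)$. We write $f\cdot g\in\F_p$ for the dot product on $R^2$ in which these vectors are orthonormal.

Let $X,Z$ be the shift and clock matrices, with $ZX=\omega XZ$. For $v=(a,b)\in\Pi:=R^2\oplus R^2$ put $W(v)=\omega^{a\cdot b/2}X^aZ^b$, the exponent of $\omega$ being computed in $\F_p$. These operators form an orthonormal basis of $\cA(\Z^2,p^2)$, and
\[
W(v)W(v')=\omega^{-\langle v,v'\rangle/2}\,W(v+v'),\qquad\langle(a,b),(a',b')\rangle=a\cdot b'-b\cdot a'.
\]
Consider the matrix
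\[
N=\begin{pmatrix}y-y^{-1}&(x^{-1}+1)y+x^{-1}-1\\[2pt]-(x+1)y^{-1}+1-x&x^{-1}-x\end{pmatrix}.
\]
Transposing $N$ and inverting $x$ and $y$ gives $-N$, so $Nf\cdot g=-f\cdot Ng$. Expanding gives $\det N=4$, so $4N^{-1}$ is the adjugate of $N$. In particular, both $N$ and $N^{-1}$ move supports by at most one step.

\begin{definition}[\cite{SYWTC,Yang}]\label{def:B}
The algebra $\cB_{p,k}$ is the span of the operators $V(g)=W(g,\tfrac k2Ng)$, $g\in R^2$. Its pumping QCA is $\alpha_{p,k}$.
\end{definition}

These operators satisfy
\begin{equation}\label{eq:V}
V(f)V(g)=\theta^{f\cdot Ng/2}\,V(f+g)=\theta^{f\cdot Ng}\,V(g)V(f).
\end{equation}
The graphs $G_\pm\subseteq\Pi$ of $\pm\frac k2N$ are orthogonal for $\langle\ ,\ \rangle$. Since $N$ is invertible, $\Pi=G_+\oplus G_-$, and the two projections are matrices over $R$. Hence $\cB_{p,k}$ is invertible, with commutant $\cB_{p,-k}$.

\subsection{Monomials}
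Let $\cD=\cB_{p,k}\otimes\cA(\Z^2,q)$ for any spin system $q$. A \emph{monomial} is an operator $V(g)\otimes U$, where $U$ is a finite product of clock and shift matrices of the ancillas. Monomials that differ by a phase are regarded as the same, and we fix one representative of each. They form an orthonormal basis of $\cD$, and conjugation by a monomial is diagonal in this basis. Therefore:
\begin{equation}\label{eq:diagonal}
\text{if $w\in\cD$ commutes with a monomial, so does each monomial occurring in $w$.}
\end{equation}

The \emph{footprint} of $V(g)\otimes U$ is the union of the supports of $g$ and $U$. Its \emph{part in $S\subseteq\Z^2$} is the monomial obtained by restricting $g$ and $U$ to $S$. Let $\cD(S)$ be the span of the monomials with footprint in $S$. This is the $*$-algebra generated by the $\cD(\{a\})$, $a\in S$. By \eqref{eq:V}, $\cD(S)$ and $\cD(S')$ commute when $S$ and $S'$ are at distance at least $2$. Footprints and supports nearly agree: elements of $\cD(S)$ are supported in $S^{+1}$, and elements of $\cD$ supported in $S$ lie in $\cD(S)$.

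\subsection{Strings}
Let $P=\Z\times(-\infty,0]$ be the lower half-plane. Along its edge define
\[
u_i=V(x^ie_2),\qquad s_{m,n}=u_mu_{m+1}\cdots u_n .
\]

\begin{lemma}\label{lem:strings}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u_iu_{i+1}=\theta\,u_{i+1}u_i$.
\item If $S\subseteq P$ misses the columns $m-1,m,n,n+1$, then $s_{m,n}$ commutes with $\cD(S)$.
\item If a monomial in $\cD(P)$ commutes with $\cD([m-1,n+1]\times(-\infty,0])$, then its part in the columns $m,\dots,n$ is $s_{m,n}^c$ for some $c\in\F_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is \eqref{eq:V}, since $e_2\cdot Nxe_2=1$.

(b) The restriction of $Ne_2$ to $P$ is $(x^{-1}-1)(e_1+(1+x)e_2)$. So the restriction of $N(x^m+\dots+x^n)e_2$ to $P$ is $(x^{m-1}-x^n)(e_1+(1+x)e_2)$, which is supported in the four columns listed. Now apply \eqref{eq:V}.

(c) Write the monomial as $V(g)\otimes U$. In the columns $m-1,\dots,n+1$, the hypothesis says that $U$ is trivial and that $Ng$ vanishes in the rows $j\le0$. The vector $g$ contains no positive power of $y$, and the only positive power in $N$ is $y^1$, in the entries $N_{11}$ and $N_{12}$. So in these columns $Ng$ agrees with $fye_1$ for some $f=\sum_if_ix^i$. In the columns $m,\dots,n$, the vector $4g$ therefore agrees with
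\[
4N^{-1}fye_1=f\begin{pmatrix}(x^{-1}-x)y\\ (x-1)y+x+1\end{pmatrix}.
\]
The terms containing $y$ must vanish there, so $f_{i-1}=f_i$ for $m\le i\le n$. What remains of $4g$ in column $i$ is $(f_{i-1}+f_i)x^ie_2=2f_mx^ie_2$. Take $c=f_m/2$.
\end{proof}

\section{A finite-dimensional algebra and the proof of Theorem A}\label{sec:proof}

\subsection{The algebra}
Suppose that $[\cB_{p,k}]=0$. Choose $\phi$ as in \eqref{eq:trivial}, with target $\cD$, and put $\cF(S)=\phi(\cA(S,q'))$. Thus $\cF(S)$ is the tensor product of the full matrix algebras $\cF(\{a\})$, $a\in S$. As $\phi$ is local, there is an integer $\ell\ge1$ such that
\begin{equation}\label{eq:interleave}
\cF(S)\subseteq\cD(S^{+\ell})\quad\text{and}\quad\cD(S)\subseteq\cF(S^{+\ell})\qquad\text{for all }S\subseteq\Z^2.
\end{equation}
Take a box and a thin lid overlapping its top side,
\[
Q=[-10\ell,10\ell]\times[-10\ell,-\ell-1],\qquad L=[-10\ell,10\ell]\times[-2\ell,0],
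\]
and let $\cE$ be the $*$-algebra generated by $\cF(Q)$ and $\cD(L)$. With $\Omega_n=[-n\ell,n\ell]\times[-n\ell,0]$ we have
\begin{equation}\label{eq:sandwich}
\cD(\Omega_9)\subseteq\cE\subseteq\cD(\Omega_{11}).
\end{equation}
This follows from \eqref{eq:interleave}, because $(\Omega_9\setminus L)^{+\ell}\subseteq Q$ and $Q^{+\ell}\cup L\subseteq\Omega_{11}$. In particular $\cE$ is a finite-dimensional $C^*$-algebra.

Let $\sigma$ be the $*$-automorphism of $\cD$ that multiplies $V(g)\otimes U$ by $\omega^{e_2\cdot g}$. Thus $\sigma(u_0)=\omega u_0$, and $\sigma$ fixes $\cD(S)$ pointwise whenever $S$ misses the origin. It preserves $\cD(L)$, and it fixes $\cF(Q)$ because $Q^{+\ell}$ lies below row $0$. Hence $\sigma(\cE)=\cE$.

Call $w\in\cE$ \emph{almost central} if it commutes with every $\sigma$-fixed element of $\cE$.

\subsection{Almost central elements}
\begin{lemma}\label{lem:shape}
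Let $\nu$ be a monomial occurring in an almost central element $w$. Its parts in the columns $2,\dots,8\ell$ and $-8\ell,\dots,-2$ are $s_{2,8\ell}^{\,c}$ and $s_{-8\ell,-2}^{\,c'}$ for some $c,c'\in\F_p$. If $w$ is central in $\cE$, then moreover $\sigma(\nu)=\omega^c\nu$.
\end{lemma}
\begin{proof}
The element $w$ lies in $\cF(Q\cup L^{+\ell})=\cF(Q)\otimes\cF(L^{+\ell}\setminus Q)$ and commutes with the first factor, which is a full matrix algebra. So $w$ lies in the second factor, and hence in $\cD(L^{+2\ell})$. It therefore commutes with $\cD(\{a\})$ for every site $a$ below row $-9\ell$. By \eqref{eq:sandwich} it also commutes with $\cD(\{a\})$ for every $a\in\Omega_9$ other than the origin. By \eqref{eq:diagonal} the same is true of $\nu$, and $\nu\in\cD(P)$. Lemma~\ref{lem:strings}(c) now gives the first claim.

If $w$ is central, the origin need not be excluded. Then Lemma~\ref{lem:strings}(c) applies to all the columns $-8\ell,\dots,8\ell$ at once, so $u_0$ and $u_2$ have the same exponent $c$ in $\nu$.
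\end{proof}

\begin{lemma}[No string ends at a corner]\label{lem:corner}
In Lemma~\textup{\ref{lem:shape}} we have $c=c'=0$.
\end{lemma}
\begin{proof}
Cut the plane between columns $2$ and $3$. There is a unique expansion $w=\sum_\lambda\lambda\,w_\lambda$, where $\lambda$ runs over the monomials with footprint in $\{i\le2\}$ and $w_\lambda\in\cD(\{i\ge3\})$. Its terms are mutually orthogonal. Let $\mu$ be the part of $\nu$ in $\{i\le2\}$, so that $w_\mu\ne0$. Every monomial of $\mu w_\mu$ has the part $u_2^c$ in column $2$, so Lemma~\ref{lem:shape} gives
\[
w_\mu=s_{3,8\ell}^{\,c}\,r\qquad\text{with }r\in\cD(\{i>8\ell\}).
\]
Prolong this string to the left until it leaves $\Omega_{11}$, by setting
\[
s=s_{-12\ell,2}^{\,c},\qquad z=s\,w_\mu .
\]
Then $s^*z=w_\mu$, whereas $zs^*=\theta^{c^2}w_\mu$ by Lemma~\ref{lem:strings}(a).

We claim that $z$ commutes with $\mu$ and with $\cE$. Up to a phase, $z$ equals $s_{-12\ell,8\ell}^{\,c}\,r$. By Lemma~\ref{lem:strings}(b) it therefore commutes with $\cD(\Omega_{11}\cap\{i<8\ell\})$, which contains $\mu$. The algebra $\cE$ is generated by the $\cF(\{a\})$ with $a\in Q$ and the $\cD(\{a\})$ with $a\in L$. Let $b$ belong to one of these, so that $b\in\cD(\Omega_{11}\cap\{a\}^{+\ell})$.
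\begin{itemize}
\item If $a$ lies in a column $i<7\ell$, we have just seen that $b$ commutes with $z$.
\item Otherwise $b\in\cD(\{i\ge6\ell\})$. Then $b$ commutes with $s$ and with every $\lambda$. Being $\sigma$-fixed, it also commutes with $w$, so $\sum_\lambda\lambda\,[w_\lambda,b]=0$. Uniqueness of the expansion gives $[w_\mu,b]=0$, and hence $[z,b]=0$.
\end{itemize}
This proves the claim.

In particular $z$ commutes with $w^*\mu$. By cyclicity of the trace,
\begin{equation}\label{eq:trace}
\tr(w^*\mu\,w_\mu)=\tr(w^*\mu\,s^*z)=\tr(w^*\mu\,zs^*)=\theta^{c^2}\tr(w^*\mu\,w_\mu).
\end{equation}
By orthogonality the left side is $\tr(w_\mu^*w_\mu)>0$. Thus $\theta^{c^2}=1$, and $c=0$. The same argument with left and right exchanged gives $\theta^{-(c')^2}=1$, and $c'=0$.
\end{proof}

\subsection{Proof of Theorem A}
\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and $k\in\F_p^\times$.
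\begin{enumerate}[label=\textup{(\roman*)}]
\item $[\cB_{p,k}]\ne0$ in $\Br_2$.
\item Let $\alpha$ be $\alpha_{p,k}$, or any other QCA on $\Z^3$ with $\partial\alpha=\pm[\cB_{p,k}]$. Then no stabilization of $\alpha$ is a circuit composed with a shift.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that (i) fails, and form $\cE$ and $\sigma$ as above. By Lemmas~\ref{lem:shape} and~\ref{lem:corner}, $\sigma$ fixes the center of $\cE$ pointwise. So it preserves each simple summand of $\cE$. By the Skolem--Noether theorem there is then a unitary $w\in\cE$ with $\sigma(b)=wbw^*$ for all $b\in\cE$.

This $w$ is almost central. By the same two lemmas, the footprints of its monomials miss the columns $\pm2$ and $\pm3$. By Lemma~\ref{lem:strings}(b), $w$ commutes with $s_{-2,2}\in\cE$. But $\sigma(s_{-2,2})=\omega\,s_{-2,2}$, a contradiction.

This proves (i), and (ii) follows from Proposition~\ref{prop:reduction}.
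\end{proof}

\begin{remark}
Haah's $\Z_3$ subalgebra \cite[\S5]{Haah-ISA} is covered too. As Yang observes \cite[Remark~6.5]{Yang}, a change of generators identifies it with a mirror image of $\cB_{3,-1}$, and the existence of an isomorphism \eqref{eq:trivial} is unaffected by reflection.
\end{remark}

Let $\Witt(\F_p)$ be the Witt group of nondegenerate quadratic forms over $\F_p$, and let $\langle k\rangle$ be the class of the form $kc^2$. This class has order $2$ if $p\equiv1\pmod4$ and order $4$ if $p\equiv3\pmod4$.

\begin{corollary}\label{cor:witt}
The rule $\langle k\rangle\mapsto[\cB_{p,k}]$ defines an injective homomorphism
\[
\bigoplus_{p\text{ odd}}\Witt(\F_p)\longrightarrow\Br_2 .
\]
In particular $\Br_2$ is not finitely generated, and $[\cB_{p,k}]$ has order exactly $4$ when $p\equiv3\pmod4$.
\end{corollary}
\begin{proof}
By \eqref{eq:V}, multiplication in $\bigotimes_j\cB_{p,k_j}$ is determined by the form $\sum_jk_j\,f_j\cdot Ng_j$. An isometry between two diagonal quadratic forms, applied to the tuples $(g_j)$, thus gives a local isomorphism between the corresponding algebras. Also $[\cB_{p,1}]+[\cB_{p,-1}]=0$. So the homomorphism is well defined.

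A nonzero element of its domain is represented by a nonempty finite family $(p_j,k_j)$ whose form is anisotropic at each prime. For the corresponding roots of unity $\theta_j$, this says that $\prod_j\theta_j^{c_j^2}=1$ only if every $c_j\in\F_{p_j}$ is zero. Repeat the proof of Theorem~\ref{thm:main}(i) for $\bigotimes_j\cB_{p_j,k_j}$. Monomials are now tensor products, and Lemma~\ref{lem:strings} applies in each factor. An exponent is a tuple $c=(c_j)$, and $s_{m,n}^c$ means $\bigotimes_js_{m,n}^{c_j}$. Take $\sigma$ and the final string $s_{-2,2}$ in the first factor. The only other change is that the phase in \eqref{eq:trace} becomes $\prod_j\theta_j^{c_j^2}$, which again forces $c=0$.
\end{proof}

The Clifford counterpart of this embedding is due to Haah \cite{Haah-Clifford}. Nonzero classes of even rank, such as $2[\cB_{3,1}]$, are not detected by the invariant of \cite{Yang}, and we know of no earlier proof that they survive in $\Br_2$.

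\section{The half-plane invariant}\label{sec:swap}

This section proves the remaining assertions of \cite[Theorem~6.16]{Yang}. It plays no part in the proof of Theorem~A.

\subsection{The index and truncations}
A \emph{strip QCA} is a QCA on $\Z^2$ that fixes all operators supported outside some horizontal strip. It acts on the chain formed by the columns of that strip, and so has an index \cite[\S7]{GNVW}, given by
\begin{equation}\label{eq:index}
\ind(\gamma)^2=\frac{\dim\big(\gamma(\cA_{\le0})\cap\cA_{>-K}\big)}{\dim\big(\cA_{\le0}\cap\cA_{>-K}\big)}\qquad(K\text{ large}).
\end{equation}
Here the subscripts specify columns of the strip. By \cite{GNVW}, $\ind$ is a homomorphism to $\Qpos$ and is unchanged by stabilization, hence also by widening the strip.

The next definitions are Yang's. The \emph{Brauer swap} $\tau$ of an invertible subalgebra $\cB$ acts on two copies of $\cB\otimes\cC$, exchanging the copies of $\cB$ and fixing those of $\cC$. A \emph{truncation} of an involutive QCA is a QCA $t$ that agrees with it far above a given row and with the identity far below. Then $t^2$ is a strip QCA. The swap is \emph{truncatable} if it has truncations at all rows with uniform bounds, and $I(\cB)$ is then the class of $\ind(t^2)$ in $\Qpos/\Qpos^2$. An automorphism is \emph{on-site} if it has spread $0$.

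\begin{theorem}\label{thm:swap}
Let $\tau$ be the Brauer swap of $\cB_{p,k}$, and let $\psi$ be an on-site automorphism of another spin system with $\psi^2=\id$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tau$ is truncatable, and has a truncation $t$ with $\ind(t^2)=p^{-1}$.
\item Every truncation $t'$ of $\tau\otimes\psi$ satisfies $\ind(t'^2)\in p\,\Qpos^2$. In particular $I(\cB_{p,k})=[p]$.
\item No QCA conjugates $\tau\otimes\psi$ to an on-site automorphism. Thus the unitary $\Z/2$-action $\tau$ is neither stably nor weakly linearizable in the sense of \cite{JY}.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:swap}}
(i) The vectors $v_j=y^je_1$ and $h_j=y^je_2$ form a basis of $R^2$ over $R_1=\F_p[x^{\pm1}]$. Call those with $j<0$ \emph{lower}, and all the others except $v_0$ \emph{upper}. Since $Ne_2$ contains no negative power of $y$, the lower and upper spans are orthogonal for $f\cdot Ng$. Define an $R_1$-linear map $\rho$ to be $1$ on lower vectors and $-1$ on upper vectors, and put
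\[
\rho(v_0)=x^{-1}v_0+h_{-1}-h_0 .
\]
It is invertible, with $\rho^{-1}(v_0)=x(v_0-h_{-1}-h_0)$. With $\xi_-=-v_{-1}-(1+x)h_{-1}$ and $\xi_+=v_1+(1-x)h_0$, multiplication by $N$ gives
\[
Nv_0=\xi_-+\xi_+,\qquad N\rho(v_0)=\xi_--\xi_++2v_0 .
\]
So $\rho$ preserves the pairings of $v_0$ with the lower and upper spans. Further, $x^i\rho(v_0)\cdot N\rho(v_0)$ is the coefficient of $x^i$ in $2x-(1+x)+(1-x)=0$, and $x^iv_0\cdot Nv_0=0$ as well. Hence $\rho$ preserves $f\cdot Ng$.

In the Pauli module $\Pi\oplus\Pi$ of two copies, let $E=\{(v,-v):v\in G_+\}$. This is a copy of $R^2$ with the form $2k\,f\cdot Ng$. We have $\Pi\oplus\Pi=E\oplus E^\perp$ as $R$-modules, where $E^\perp$ is spanned by $G_-\oplus G_-$ and the $(v,v)$ with $v\in G_+$. The swap acts on the labels of the operators $W$ by $(-1)\oplus1$. So the symplectic map $\rho\oplus1$ defines a truncation $t$ of $\tau$, and the translates of $t$ show that $\tau$ is truncatable.

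The map $\rho^2$ fixes every basis vector except $v_0$, and the $v_0$-coordinate of $\rho^2(v_0)$ is $x^{-2}$. Thus $t^2$ acts on the labels $R_1^n$ of a wide strip by $A=1+d\varphi$, where $d=\rho^2(v_0)-v_0\in E$ and $\varphi$ is the $v_0$-coordinate of the $E$-component. Hence $\det A=1+\varphi(d)=x^{-2}$. Let $\Lambda=\F_p[x^{-1}]^n$ be the set of labels in the columns $i\le0$. For $\gamma=t^2$ the denominator in \eqref{eq:index} is $p^{nK}$, and the numerator is
\[
|A\Lambda/x^{-K}\Lambda|=|\Lambda/x^{-K}A^{-1}\Lambda|=p^{nK-2}.
\]
The last step uses the Smith normal form over $\F_p[x^{-1}]$ and $\det(x^{-K}A^{-1})=x^{-(nK-2)}$. Therefore $\ind(t^2)=p^{-1}$.

(ii) We follow \cite{SZJL,Yang}, except for the argument about conjugation. Let $\psi_+$ act as $\psi$ in the rows $j\ge0$ and trivially elsewhere, and put $t_1=t\otimes\psi_+$. Then $\gamma=t_1^{-1}t'$ is a strip QCA, and $t'^2=(t^2\otimes\id)(t_1^{-1}\gamma t_1)\gamma$. It suffices to show that $\ind(t_1^{-1}\gamma t_1)=\ind(\gamma)$.

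As in \cite{ANW}, $\beta=t_1\otimes t_1^{-1}$ is a circuit. Indeed $\beta=(t_1\otimes\id)J(t_1\otimes\id)^{-1}J$, where $J$ is the on-site exchange of the two factors, and the conjugate of $J$ is a product of commuting gates of bounded diameter, one for each site. In $(t_1^{-1}\gamma t_1)\otimes\id=\beta^{-1}(\gamma\otimes\id)\beta$ the gates far from the strip cancel. So $\beta$ may be replaced by a strip QCA, and conjugation by a strip QCA preserves the index.

(iii) If $\tau\otimes\psi=\beta\chi\beta^{-1}$ with $\beta$ a QCA and $\chi$ on-site, then $\beta\chi_+\beta^{-1}$ is a truncation whose square is the identity. This contradicts (ii). Stable linearizability would provide such a conjugation for some $\psi$, and weak linearizability of a $\Z/2$-action would provide one with $\psi=\id$. \qed

\section{Physical discussion}\label{sec:discussion}

The following remarks are interpretation only.

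\begin{remark}[Where triviality enters]
The string $s_{m,n}^c$ transports the anyon $c$ of the chiral $\Z_p$ theory along the edge, and \eqref{eq:trace} says that only a boson can stop at a corner. In the algebra $\cD(\Omega)$ of an ordinary rectangle $\Omega$ nothing goes wrong, because the string turns the corners and closes into a loop. The tensor factor $\cF(Q)$ removes this return path, in the first two sentences of the proof of Lemma~\ref{lem:shape}.
\end{remark}

\begin{remark}[Where chirality enters]
The algebra $\cB_{p,k}\otimes\cB_{p,-k}$ is trivial, so the proof must fail for it. It fails exactly at \eqref{eq:trace}, where the phase is $\theta^{c_1^2-c_2^2}$. The nonzero solutions of $c_1=\pm c_2$ are the electric and magnetic charges of the $\Z_p$ toric code, and these can be absorbed at a boundary.
\end{remark}

\end{document}
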